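\documentclass[a4paper,12pt,oneside]{article}

\usepackage{latexsym,amsmath}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Orbit complexity, sensitivity and dimension: a direct proof of Galatolo's inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galatolo bounded the algorithmic complexity of an orbit, at an arbitrary growth rate, from above and from below by products of a dimension and an indicator of sensitivity to initial conditions. We give a short, self-contained proof of all these bounds. The upper bounds come from a single algorithm. The lower bounds come from one application of the Borel--Cantelli argument to sets of points with a common itinerary. The latter needs neither computability nor continuity, and it works for every outer measure, so that the bound involving Hausdorff measure becomes a special case of the bound involving local dimension.
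\end{abstract}

\section{Introduction}

When nearby orbits of a dynamical system separate quickly, one expects that a long description is needed to follow any one of them. For exponential separation this is made precise by two classical theorems. In a compact ergodic system the entropy equals, almost everywhere, both the algorithmic information per step of an orbit (Brudno \cite{Br}) and the exponential rate of decay of the measure of the set of points that follow the orbit (Brin and Katok \cite{BK}).

In weakly chaotic systems both rates vanish, and finer scales are needed. Galatolo \cite{G1}, continuing \cite{G0}, attached to each growth rate $f$ an orbit complexity $K^f(x)$ and indicators $r^f(x)$, $R^f(x)$ of maximal and minimal sensitivity. His main result consists of the three theorems in Section 6 of \cite{G1}. For a constructive system on a compact space $X$ they state that
$$K^f(x)\leq \overline d_B(X)\,r^f(x),\qquad K^f(x)\geq d\,R^f(x),\qquad K^f(x)\geq \underline d_\mu(x)\,R^f(x).$$
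The first inequality holds at every point if $\log n=o(f(n))$, and with an extra term $+1$ if $f=\log$. In it, $X$ may be replaced by the closure of the orbit of an ideal point, when this closure contains $x$. The second holds outside a set of zero $d$-dimensional Hausdorff measure, and the third holds almost everywhere for any given measure $\mu$. (See also the later article \cite{G2}. Our comparisons refer to the text of \cite{G1}.)

The proof in \cite{G1} has three stages. Brudno's complexity is first shown to equal a second complexity, defined through a computable structure. This is compared, by two inequalities from \cite{G0}, with the information $S(x,\epsilon)$ needed to approximate the point $x$. Finally $S$ is estimated in four separate propositions, one for each dimension involved. One of these relies on a theorem from a further paper, and another requires a change of interpretation and a lemma on the dimension of perturbed sequences.

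Here we work with itineraries from start to finish, and use neither $S$ nor the equivalence of the two complexities. For the lower bounds we regard a program as a name for the \emph{set} of points having the itinerary that it prints. No point of this set ever has to be computed, which is why constructivity drops out. Both lower bounds then follow from one estimate for outer measures. For the upper bounds we run one algorithm on a computable sequence, which may be either the list of ideal points or an orbit.

The simplification lies in this arrangement, and the individual tools are known. The algorithm combines the greedy net of \cite[Section 5]{G1} with the idea, from \cite{G0}, of following the orbit of a nearby computable point. Lemma \ref{orbit} is essentially in \cite{G0}. Lemma \ref{count} is a form of Barron's lemma in source coding \cite{Ba}, and a similar sum over programs, applied to balls, appears in \cite[Section 5]{G1}. Orbit complexity at the linear rate is compared with covers by dynamical balls in \cite{GHR} and, more recently, in \cite{Di}. Local dimensions of outer measures are related to Kolmogorov complexity in \cite{LL}. None of these results is assumed below.

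Sections 2, 3 and 4 recall the definitions of constructivity, orbit complexity and sensitivity. Section 5 recalls the dimensions and contains the counting lemma. The inequalities are proved in Section 6.

\section{Algorithmic information and computable structures}

Logarithms are binary, $\Sigma$ is the set of finite binary strings, and $|p|$ is the length of $p$. We fix a universal machine ${\cal U}$ and identify words over a finite alphabet with binary strings in a recursive way. The algorithmic information content of a word $w$ is
$$AIC(w)=\min\{|p| : {\cal U}(p)=w\}.$$
By universality, if a fixed algorithm prints $w$ on input $p$, then $AIC(w)\leq |p|+O(1)$.

\subsection{Constructivity}

Let $(X,d)$ be a metric space, and let $B(x,\rho)$ denote an open ball. A \emph{computable interpretation} is a map $I:\Sigma\to X$ with dense image, such that an algorithm approximates $d(I(s),I(s'))$ to any requested accuracy, given $s$ and $s'$. The points $I(s)$ are called \emph{ideal}, and algorithms handle them through their strings. A computable structure is an equivalence class of such maps. We only need one representative $I$, which we fix.

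\begin{definition}
A map $T:X\to X$ is constructive if an algorithm approximates $d(Tz,z')$ to any requested accuracy for ideal $z,z'$, and there is a total recursive $g$ such that $d(y,y')<2^{-g(m)}$ implies $d(Ty,Ty')<2^{-m}$ for all $y,y'\in X$.
\end{definition}

A sequence $(y_j)$ in $X$ is \emph{computable} if an algorithm, given $j$ and $m$, finds an ideal point at distance less than $2^{-m}$ from $y_j$. Distances between terms of computable sequences can be approximated to any accuracy. Hence a true strict inequality between such a distance and a rational number can be verified in finite time. To \emph{search} for an object satisfying finitely many such inequalities means to run the verifications for all candidates in parallel, on a fixed schedule, and to take the first success. A search halts exactly when a solution exists.

\begin{lemma}\label{orbit}
If $T$ is constructive and $(y_j)$ is computable, then the double sequence $(T^iy_j)_{i,j}$ is computable.
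\end{lemma}

\noindent{\em Proof.} We use recursion on $i$. Given $m$, find an ideal $z$ with $d(T^iy_j,z)<2^{-g(m+1)}$, and search for an ideal $z'$ with $d(Tz,z')<2^{-m-1}$. Then $d(T^{i+1}y_j,z')<2^{-m}$. $\Box$

\medskip
In particular, the orbit of an ideal point is a computable sequence. So, trivially, is the list of all ideal points.

\section{Generalized orbit complexity}

From now on $f:{\bf N}\to{\bf R}$ is monotone and tends to infinity. Let $\beta=\{B_0,\dots,B_{N-1}\}$ be a finite open cover of $X$. A word $w_0\dots w_n$ is an \emph{itinerary} of $x$ if $T^ix\in B_{w_i}$ for $0\leq i\leq n$. Let $K(x,n,\beta)$ be the least $AIC$ of an itinerary $w_0\dots w_n$ of $x$.

\begin{definition}
The complexity of the orbit of $x$ at rate $f$ is
$$K^f(x)=\sup_\beta\ \limsup_{n\to\infty}\frac{K(x,n,\beta)}{f(n)}.$$
\end{definition}

Using $n$ symbols instead of $n+1$ changes $K(x,n,\beta)$ by $O(1)$ and does not affect $K^f$. Brudno's complexity is the case $f=id$.

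\subsection{A variant for non compact spaces}

Let ${\cal K}^I(x,n,\epsilon)$ be the least length of a program that prints a list of ideal points $c_0,\dots,c_n$ with $d(T^ix,c_i)<\epsilon$ for all $i\leq n$. Put
$${\cal K}^{f,I}(x)=\sup_{\epsilon>0}\ \limsup_{n\to\infty}\frac{{\cal K}^I(x,n,\epsilon)}{f(n)}.$$
This quantity appears only in Remark \ref{tb}.

\section{Sensitivity to initial conditions}

Sensitivity at $x$ is read from the shrinking of the sets
$$B(n,x,\epsilon)=\{y : d(T^ix,T^iy)\leq\epsilon \text{ for } 0\leq i\leq n\}.$$
Their inner and outer radii are
\begin{align*}
r(x,n,\epsilon)&=\sup\{\rho\leq 1 : B(x,\rho)\subset B(n,x,\epsilon)\},\\
R(x,n,\epsilon)&=\sup\{d(x,y) : y\in B(n,x,\epsilon)\}.
\end{align*}
If $T$ is continuous then $r(x,n,\epsilon)>0$. The restriction $\rho\leq1$ keeps $r$ finite. It does not change the indicator $r^f$ below, unless $X$ is a single point.

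\begin{definition}
With $-\log 0=+\infty$, put
$$r^f_\epsilon(x)=\limsup_{n\to\infty}\frac{-\log r(x,n,\epsilon)}{f(n)},\qquad
R^f_\epsilon(x)=\limsup_{n\to\infty}\frac{-\log R(x,n,\epsilon)}{f(n)}.$$
The indicators of maximal and minimal sensitivity are $r^f(x)=\sup_{\epsilon>0}r^f_\epsilon(x)$ and $R^f(x)=\sup_{\epsilon>0}R^f_\epsilon(x)$.
\end{definition}

Since $R(x,n,\epsilon)$ is monotone in $\epsilon$, the last supremum may be taken over $\epsilon=1,\frac12,\frac13,\dots$ Since it is non increasing in $n$ and at most $\epsilon$, we have $R^f_\epsilon(x)=0$ unless $R(x,n,\epsilon)\to0$.

\section{Dimension and counting}

For a totally bounded set $Y$, let $n_\delta(Y)$ be the least number of $\delta$-balls covering $Y$. The upper box dimension is
$$\overline d_B(Y)=\limsup_{\delta\to0}\frac{\log n_\delta(Y)}{-\log\delta}.$$
If $s>\overline d_B(Y)$, a subset of $Y$ whose mutual distances exceed $2^{-k}$ has at most $n_{2^{-k-1}}(Y)=O(2^{sk})$ points.

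An \emph{outer measure} is a monotone, countably subadditive function $\mu$ from all subsets of $X$ to $[0,\infty]$, with $\mu(\emptyset)=0$. We identify a Borel measure with the outer measure that it induces. The lower local dimension of $\mu$ is
$$\underline d_\mu(x)=\liminf_{\rho\to0}\frac{\log\mu(B(x,\rho))}{\log\rho}.$$

The next lemma says that a typical point cannot keep falling into sets that have both a short name and a small measure.

\begin{lemma}\label{count}
Let $\mu$ be an outer measure on $X$, and let $(C_p)_{p\in\Sigma}$ be any family of subsets of $X$. For $\mu$-almost every $x$, all but finitely many of the strings $p$ with $x\in C_p$ satisfy
$$\mu(C_p)>2^{-|p|}\,|p|^{-2}.$$
\end{lemma}

\noindent{\em Proof.} Call a nonempty string $p$ light if this inequality fails. For every $L\geq1$, the exceptional points are covered by the sets $C_p$ with $p$ light and $|p|\geq L$. There are $2^l$ strings of length $l$, so the measures of these sets add up to at most $\sum_{l\geq L}l^{-2}$. Let $L\to\infty$. $\Box$

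\section{Relations between sensitivity and orbit complexity}

We begin with the upper bounds, in which a product with an infinite factor is read as $+\infty$. Remark \ref{conv} shows that this convention is forced.

\begin{theorem}\label{upper}
Let $X$ be compact and $T$ constructive. Let $Y$ be the closure of a computable sequence, for example $X$ itself or the closure of the orbit of an ideal point. Then for every $x\in Y$ and every $f$,
$$K^f(x)\leq \overline d_B(Y)\,r^f(x)+\limsup_{n\to\infty}\frac{\log n}{f(n)}.$$
The last term is $0$ if $\log n=o(f(n))$, and it is $1$ if $f=\log$.
\end{theorem}

\noindent{\em Proof.} We may assume that both factors are finite. Fix $t>s>\overline d_B(Y)$ and a finite open cover $\beta$. By Lebesgue's lemma there is a rational $\epsilon>0$ such that every ball of radius $2\epsilon$ lies in a member of $\beta$. Choose a finite set $F$ of ideal points whose $\epsilon$-balls cover $X$, and label each $c\in F$ by the index of a member of $\beta$ containing $B(c,2\epsilon)$.

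Given $k$, list terms $z_1,z_2,\dots$ of the computable sequence by searching each time for a term at distance greater than $2^{-k}$ from all those already listed. The list has $O(2^{sk})$ entries, so one of the searches never halts. Hence the finitely many closed balls of radius $2^{-k}$ about the entries cover the sequence, and therefore they cover $Y$.

Consider the following algorithm, which has $\epsilon$, $F$ and the labels built in.
\begin{quote}
On input $(k,j,n)$, generate the list for $k$ as far as $z_j$. For $i=0,\dots,n$, search for $c_i\in F$ with $d(T^iz_j,c_i)<\epsilon$, using Lemma \ref{orbit}. Print the labels of $c_0,\dots,c_n$.
\end{quote}
Given $x\in Y$ and $n\geq1$, take the least integer $k$ with $2^{-k}<r(x,n,\epsilon)$, and take $j$ with $d(x,z_j)\leq2^{-k}$. Then $z_j\in B(n,x,\epsilon)$. So $d(T^ix,c_i)<2\epsilon$ for all $i\leq n$, and the printed word is an itinerary of $x$.

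To encode the input, write $k$ and the number of digits of $j$ in self-delimiting form, followed by $j$ and $n$ in binary. This takes $sk+\log n+O(\log(k+1))\leq tk+\log n+O(1)$ bits. Since $k\leq1-\log r(x,n,\epsilon)$,
\begin{equation}\label{up}
K(x,n,\beta)\leq -t\log r(x,n,\epsilon)+\log n+O(1).
\end{equation}
Divide by $f(n)$, take the upper limit, and use $r^f_\epsilon\leq r^f$. Then take the supremum over $\beta$ and let $t$ decrease to $\overline d_B(Y)$. $\Box$

\medskip
In the lower bounds a product with a zero factor is read as $0$. No computable structure is involved.

\begin{theorem}\label{lower}
Let $X$ be compact, let $T:X\to X$ be any map, and let $\mu$ be any measure or outer measure on $X$. Then for $\mu$-almost every $x$ and for every $f$,
$$K^f(x)\geq \underline d_\mu(x)\,R^f(x).$$
\end{theorem}

\noindent{\em Proof.} Fix $\epsilon\in\{1,\frac12,\frac13,\dots\}$ and a finite open cover $\beta$ by sets of diameter at most $\epsilon$. Let $C_p$ be the set of points having ${\cal U}(p)$ as an itinerary, with $C_p=\emptyset$ if $p$ does not halt. Let $x$ lie outside the null set given by Lemma \ref{count}. As there are countably many $\epsilon$, it suffices to prove $K^f(x)\geq sR^f_\epsilon(x)$ whenever $0<s<\underline d_\mu(x)$. We may assume that $R_n=R(x,n,\epsilon)$ tends to $0$, since otherwise $R^f_\epsilon(x)=0$.

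Let $p_n$ be a shortest program for an itinerary $w_0\dots w_n$ of $x$, so that $|p_n|=K(x,n,\beta)$. These programs print words of different lengths. They are therefore distinct, and $|p_n|\to\infty$. For every $\rho>R_n$,
$$x\in C_{p_n}\subset B(n,x,\epsilon)\subset B(x,\rho).$$
Moreover $\mu(B(x,\rho))\leq\rho^s$ for all small $\rho$. Letting $\rho$ decrease to $R_n$ and using Lemma \ref{count}, we get for all large $n$
$$2^{-|p_n|}\,|p_n|^{-2}<\mu(C_{p_n})\leq R_n^{\,s}.$$
Taking logarithms,
$$-s\log R_n\leq |p_n|+2\log|p_n|=(1+o(1))\,K(x,n,\beta).$$
Divide by $f(n)$ and take the upper limit. $\Box$

\begin{corollary}\label{haus}
Let $X$ be compact, let $T:X\to X$ be any map, and let $d\geq0$. Outside a set of zero $d$-dimensional Hausdorff measure, for every $f$,
$$K^f(x)\geq d\,R^f(x).$$
\end{corollary}

\noindent{\em Proof.} We may assume $d>0$. Apply Theorem \ref{lower} to the Hausdorff content, which is the outer measure
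$$\mu(A)=\inf\Big\{\sum_i({\rm diam}\,A_i)^d : A\subset\bigcup_iA_i\Big\}.$$
We have $\mu(B(x,\rho))\leq(2\rho)^d$, so $\underline d_\mu(x)\geq d$ at every point. A $\mu$-null set has zero Hausdorff measure, because a cover whose sum is less than $\eta$ consists of sets of diameter less than $\eta^{1/d}$. $\Box$

\medskip
This proves all three theorems of \cite[Section 6]{G1}. The extension noted there for non compact spaces follows from the same arguments.

\begin{remark}\label{tb}
If $X$ is totally bounded and has a computable structure, then Theorems \ref{upper} and \ref{lower} and Corollary \ref{haus} hold with ${\cal K}^{f,I}$ in place of $K^f$.
\end{remark}

Indeed, in the proof of Theorem \ref{upper} take any rational $\epsilon>0$, obtain $F$ from total boundedness, and print the points $c_0,\dots,c_n$ instead of their labels. This gives (\ref{up}) with ${\cal K}^I(x,n,2\epsilon)$ on the left. In the proof of Theorem \ref{lower}, when $p$ prints a list $c_0,\dots,c_n$, let $C_p$ be the set of $y$ with $d(T^iy,c_i)<\epsilon/2$ for all $i\leq n$. Let $p_n$ realize ${\cal K}^I(x,n,\epsilon/2)$. Again $x\in C_{p_n}\subset B(n,x,\epsilon)$, and the rest is unchanged.

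\begin{remark}\label{conv}
In Theorem \ref{upper}, neither $0\cdot\infty$ nor $\infty\cdot0$ can be read as $0$.
\end{remark}

To see this, take the shift on $\{0,1\}^{\bf N}$, with the eventually zero sequences as ideal points. Let the distance between two sequences be $a_k$, where $k$ is the first index at which they differ. The complexity $K^{id}$ depends only on the topology. Theorem \ref{lower}, with $a_k=2^{-k}$ and the uniform Bernoulli measure, gives $K^{id}\geq1$ almost everywhere. On the other hand, $r(x,n,a_m)=a_{n+m-1}$ for $m\geq1$. Thus $a_k=2^{-k^2}$ gives $\overline d_B(X)=0$ and $r^{id}=\infty$, while $a_k=1/(k+1)$ gives $\overline d_B(X)=\infty$ and $r^{id}=0$. The shift is constructive in both cases.

\medskip
Finally, dimension enters the proof of Theorem \ref{lower} only when $B(n,x,\epsilon)$ is enclosed in a ball. Omitting that step gives, for $\mu$-almost every $x$ and every $f$,
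$$K^f(x)\geq\sup_{\epsilon>0}\ \limsup_{n\to\infty}\frac{-\log\mu(B(n,x,\epsilon))}{f(n)}.$$
The right side is the Brin--Katok local entropy at rate $f$, which is studied for invariant measures in \cite{G3}.

\end{document}
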